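# Optimal worst-case update time for fully dynamic approximate decision trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressan and Sozio maintain an $\epsilon$-approximate greedy decision tree under insertions and deletions with a worst-case bound on the update time. We improve their bound for every decision rule by a factor at least of the order of the tree height. For balanced rules we prove a matching black-box lower bound, which holds even for randomized algorithms and amortized time. For Gini trees with additive error $\mu$ and a fixed number of classes, the worst-case update time drops from $O(d\log^4 n/\mu^3)$ to $O(d\log n/\mu^2)$. All our algorithms are deterministic.

## 1. The problem and the results

A multiset $S$ of labeled examples with $d$ ordered features starts empty and undergoes insertions and deletions. Its size never exceeds $n\ge4$. The *cell* $S_v$ of a tree node $v$ consists of the examples that reach $v$. Logarithms are binary, and $H(\cdot)$ denotes entropy (binary entropy when the argument is a number).

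A *decision rule* $\rho$ maps a multiset $W$ either to a labeling rule or to a binary split that leaves both sides of $W$ nonempty. It is *$\gamma$-balanced* if both sides always have size at least $\gamma|W|$. Following [BS, §1.1], a tree is *$\epsilon$-approximate* if the decision at each node $v$ is $\rho(W)$ for some *witness* $W$ with
$$|W\triangle S_v|\le\epsilon\max(|W|,|S_v|).$$

We use three parameters.

- $\phi\ge1$ is such that $\rho$ takes time at most $\phi m$ on $1\le m\le n$ examples. In [BS] this is $f_\rho(n)/n$.
- $h$ bounds the height of every $\epsilon$-approximate tree on at most $n$ examples.
- $\bar h$ is an integer such that every such tree has $\sum_v|S_v|\le\bar h|S|$. It bounds the average path length, and one may always take $\bar h=h+1$.

For the Gini, variance or information gain $G$, let $G^*(S)$ be the largest gain of a split $[x_j<t]$ or $[x_j=t]$. For $\alpha,\beta\in(0,1]$, a tree is *$(\alpha,\beta)$-feasible* [BS] if:

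- every leaf has $G^*(S_v)<\alpha$ and predicts the majority or mean label of $S_v$;
- every internal node has $G^*(S_v)>0$ and uses a split of gain at least $G^*(S_v)-\beta$.

Write $\mu=\min(\alpha,\beta)$.

### Previous results

The main theorem of Bressan and Sozio [BS] gives worst-case update time
$$O\!\left(h^2\log n\left(h+\frac{d\log n+\phi}{\epsilon}\right)\right).$$
For $\gamma$-balanced rules and $\epsilon\le\gamma/3$, they deduce $O(\epsilon^{-3}(d\log n+\phi)\log^3n)$. Their bounds for feasible trees appear in the table below.

Earlier, Bressan, Damay and Sozio [BDS] treated binary Gini trees, with a stopping condition based on impurity. They obtained *amortized* time $O(d\log^3n/\mu^2)$, or $O(d\log^2n/\mu)$ for categorical features, and an $\Omega(d)$ lower bound. We know of no later improvement. The recent streaming results [Ta, TV] concern a single split.

### New results

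**Theorem 1.** For every decision rule and every $\epsilon\in(0,1)$, an explicit $\epsilon$-approximate tree can be maintained deterministically in worst-case update time
$$O\!\left(d\log n+\frac{\phi\,\bar h\log n}{\epsilon}\right).$$
If the rule is $\gamma$-balanced and $\epsilon\le\gamma/3$, the time is
$$O\!\left(d\log n+\frac{\phi\log^2n}{\epsilon H(\gamma)}\right).$$

Call an algorithm *black-box* if it has only oracle access to $\rho$ and uses only splits returned by the oracle. This covers our algorithm and that of [BS].

**Theorem 2.** Let $\gamma\le1/10$ and $n^{-1/10}\le\epsilon\le\gamma/100$. There are a random $\gamma$-balanced rule and an oblivious random sequence of $n$ insertions, with $d=1$, such that the following holds for every randomized black-box algorithm. With probability $1-o(1)$, either one of its trees is not $\epsilon$-approximate, or the multisets on which it calls $\rho$ have total size
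$$\Omega\!\left(\frac{n\log^2n}{\epsilon H(\gamma)}\right).$$

When a call on $W$ costs $\phi|W|$, the balanced bound of Theorem 1 is therefore optimal in $n,\epsilon,\gamma$ and $\phi$ simultaneously in this range. For the standard gains we do better by using their structure.

**Theorem 3.** An $(\alpha,\beta)$-feasible tree can be maintained deterministically with the following worst-case update times. Here $2\le k\le n$ bounds the number of distinct class labels in $S$.

| Gain | [BS] | This paper |
|---|---|---|
| Gini | $O(d\log^4n/\mu^3)$ | $O\big((d/\mu^2+(\log k)/\mu)\log n\big)$ |
| Variance, labels in $[-1,1]$ | $O(d\log^4n/\mu^3)$ | $O(d\log n/\mu^2)$ |
| Information | $O(d\log^7n/\mu^3)$ | $O\big(d\log k\,\log(2/\mu)\log n/\mu^2\big)$ |

If features and labels range over fixed finite sets, Gini trees can also be maintained in worst-case time $O(d\log^2n/\mu)$.

**Model.** Comparisons, split evaluations, arithmetic (including logarithms) and standard word operations take unit time. The algorithm is given $n$ and the other parameters of its time bound. We bound time only, and we do not optimize constants.

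**Method.** We use partial rebuilding [O], with one background rebuild per size scale; [BDS] also group nodes by scale. A rebuild catches up with intervening updates in rounds of halving length, as in [BS]. Its last rounds must run about $\log n$ times faster than its average speed. An adversary could make all $\log n$ rebuilds on a path reach their last rounds together. The main new ingredient is a scheduler (Section 4) that prevents this at only a constant-factor cost.

## 2. Builders and versions

We prove a more flexible form of Theorem 1. Suppose each multiset $W$ has a set of *admissible* decisions, and admissible splits leave both sides of $W$ nonempty. Define $\epsilon$-approximate trees and $\bar h$ as before, now requiring each decision to be admissible for its witness. A *builder of cost $\kappa\ge1$* takes $m\le n$ examples and, in time $O(\kappa(m+1))$, deterministically returns a tree in which every decision is admissible for its cell.

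**Theorem 4.** Given a builder of cost $\kappa$, an $\epsilon$-approximate tree can be maintained deterministically in worst-case update time $O((d+\bar h+\kappa/\epsilon)\log n)$.

We will use the chain rule for entropy several times. If an internal node $v$ sends a fraction $q_v$ of its cell to one child, then
$$\sum_{v\text{ internal}}|S_v|H(q_v)=\sum_{z\text{ leaf}}|S_z|\log\frac{|S|}{|S_z|}.\tag{1}$$

*Proof of Theorem 1 from Theorem 4.* Applying $\rho$ recursively is a builder of cost $\phi\bar h$. This gives the first bound.

In the balanced case, let $W$ be the witness of an internal node $v$, and let $M=\max(|W|,|S_v|)$. Each child of $v$ receives at least $\gamma(1-\epsilon)M-\epsilon M\ge\gamma|S_v|/2$ examples. Since $H(\gamma/2)\ge H(\gamma)/2$, identity (1) allows $\bar h=O(\log n/H(\gamma))$. ∎

The rest of this section and Sections 3 and 4 prove Theorem 4. We may assume $\epsilon\le1/2$.

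**Lemma 5.** In an $\epsilon$-approximate tree, at most $2^{-r}|S|$ examples reach depth $2\bar hr$. In particular, the height is $O(\bar h\log n)$.

*Proof.* Every subtree is $\epsilon$-approximate for its cell. By Markov's inequality, at most half of that cell descends a further $2\bar h$ levels. Iterate this. Internal nodes have nonempty witnesses and hence nonempty cells, which gives the height bound. ∎

### Versions

Each inserted copy of an example has a record with a deletion time, initially $\infty$. One balanced search tree finds the record affected by an update in time $O(d\log n)$. Deletions of absent examples are ignored. Everywhere else, examples are pointers to records.

A *version* is an immutable tree describing the examples in some region at some time $t$. Versions share nodes by path copying [ST]. Every node $x$ originates from a run of the builder on a snapshot, and the time of that snapshot is the *birth time* of $x$. Besides its decision, $x$ stores:

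- $m_x$, the size of its cell at birth;
- $D_x$, the number of updates that reached it after birth and up to time $t$.

A leaf also stores an immutable list of the records in its cell at birth and those inserted since. We only ever replace whole subtrees by younger ones, so birth times do not decrease down a path.

A version is *$\theta$-fresh* if $D_x\le\theta m_x$ for all $x$. An $\epsilon$-fresh version is $\epsilon$-approximate, with the cells at birth as witnesses.

**Lemma 6.** The cell of a node $x$ in a version can be listed in time $O(1+m_x+D_x)$.

*Proof.* Traverse the subtree and keep the records not deleted by time $t$. The list of a leaf $z$ has length at most $|S_z|+2D_z$, and $\sum_zD_z\le D_x$. An empty leaf below $x$ had a nonempty cell when its parent was born, so one of the $D_x$ updates reached it. Hence there are at most $1+|S_x|+D_x$ leaves. Finally, $|S_x|\le m_x+D_x$. ∎

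**Lemma 7 (refresh).** Let $\delta>0$ and $\theta+\delta\le\epsilon$. Given a $\theta$-fresh version with $N$ examples and the next $b$ updates to its region, we can compute a $(\theta+\delta)$-fresh version including these updates in time
$$O\Big(1+\frac{\kappa b}{\delta}+\bar h\sum_{r\ge0}\min(b,\;2\epsilon N2^{-r})\Big).$$

*Proof.* Send the batch down from the root. Suppose $b_x\ge1$ of its updates arrive at $x$. If $D_x+b_x>(\theta+\delta)m_x$, list the updated cell and rebuild the subtree. Otherwise copy $x$, increase $D_x$, and pass the updates to its children or to its leaf list. The result is $(\theta+\delta)$-fresh.

A rebuilt node has $b_x>\delta m_x$, so by Lemma 6 it costs $O(\kappa b_x/\delta)$. Rebuilt nodes receive disjoint parts of the batch, so together they cost $O(\kappa b/\delta)$.

A copied node costs $O(b_x)$ and satisfies $b_x\le\epsilon m_x\le2\epsilon|S_x|$, where $S_x$ is its old cell. Sum over each depth and apply Lemma 5. ∎

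## 3. Rebuilding jobs

Let $L=2^C$ be the least power of two exceeding $\log n$, and put $u=\bar h+\kappa/\epsilon$. Apart from the record lookup, we must spend $O(uL)$ time per update.

The *live tree* is a version for the whole current set. An update *hits* the nodes on its path. We copy that path, adjusting its counters and its leaf list. A node is *live* from its installation until it or an ancestor is replaced.

The *rank* of a live node $x$ is the minimum of $\lfloor\log(\epsilon m_y/8)\rfloor$ over $y=x$ and all ancestors $y$ of $x$, with $\log0=-\infty$. Ranks are less than $L$, do not increase down a path, and do not change while a node is live.

If an update hits a node of rank at most $0$, we rebuild the topmost such node during that update. It has $m_x<16/\epsilon$, so this costs $O(u)$.

A *leader* is a node of positive rank that is the root or has smaller rank than its parent. A leader $v$ of rank $j$ has $m_v<2^{j+4}/\epsilon$.

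At its first hit, a leader of rank $j$ starts a *job* of rank $j$. The job logs all hits on the leader. It has initially empty registers $V_0,\dots,V_j$, which hold versions for the leader's region. The *lag* of a version is the number of logged updates it does not include. Put
$$w_0=1,\qquad w_i=\min(i^2,L)\ \ (i\ge1),\qquad \theta_i=\frac\epsilon6\sum_{r=1}^i\frac1{w_r}.$$
For $i<L$ we have $\theta_i\le\frac\epsilon6(\frac{\pi^2}6+1)<\epsilon/2$. Register $V_i$ holds only $\theta_i$-fresh versions, produced by the following tasks.

- The *$0$-task* runs the builder on the leader's cell as it was just before the first hit. It writes $V_0$.
- An *$i$-task*, for $i\ge1$, reads $V_{i-1}$ and the current end of the log. It applies Lemma 7 to the missing updates with $\delta=\epsilon/(6w_i)$, and writes $V_i$. If it finds $V_{i-1}$ empty, it does nothing.

Our schedule will guarantee that
$$\text{every version read by an $i$-task has lag at most }2^{11}\cdot2^{j-i}.\tag{2}$$
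In Lemma 7 we then have $\epsilon N=O(2^j)$ and $b=O(2^{j-i})$, so the sum is $O(i2^{j-i})$. Since $i\le w_i$, every $i$-task fits within the *budget*
$$Ku\,w_i\,2^{j-i}\tag{3}$$
for a suitable constant $K$. By Lemma 6 this holds for $i=0$ too.

A job *finishes* by writing a version of lag $0$ to $V_j$. If its leader is still live, this version replaces the leader's subtree. Our schedule will also guarantee that
$$\text{a leader of rank $j$ is hit at most $3\cdot2^j$ times while live.}\tag{4}$$

Property (4) keeps the live tree $\epsilon$-fresh. Indeed, a node $x$ of rank $j\ge1$ is installed with $D_x\le\epsilon m_x/2$. Every later hit on $x$ also hits the rank-$j$ leader at or above it, so there are at most $3\cdot2^j\le3\epsilon m_x/8$ such hits. Nodes of rank at most $0$ are replaced as soon as they are hit.

It remains to achieve (2) and (4), and to give every task its budget, in $O(uL)$ time per update.

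## 4. The scheduler

A job passes through servers responsible for ever wider ranges of ranks. Each server reduces the job's lag and holds it low while the job waits for the next server. Only the last server runs the expensive final rounds.

### 4.1 Definition

For $0\le c\le C$, divide the ranks into *class-$c$ blocks* $[q2^c,(q+1)2^c)$. A leader hosts a *class-$c$ server* if it is the root, or if its parent's rank lies in a different class-$c$ block. The server's clock starts at $0$ and ticks whenever its host is hit.

The class-$c$ server *of a job* is the nearest class-$c$ server at or above its leader. Thus its class-$0$ server is at its own leader, and its class-$C$ server is at the root. Two facts follow from the definition.

- **(S1)** An update ticks at most one class-$c$ server per block, and so at most $L/2^c$ in all.
- **(S2)** Whenever a job's class-$c$ server ticks, so does its class-$(c+1)$ server.

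In each update we first log the update, then process the ticking servers in increasing order of class, and then carry out subtree replacements.

Every task runs on one server within a *window*, a dyadic interval $(q2^p,(q+1)2^p]$ of that server's ticks. It reads its input at the first tick of the window and writes its output at the end of the last tick. An $i$-task of rank $j$ always has a window of length $2^{j-i}$.

A *sprint from stage $a$*, started at a multiple $T$ of $2^{j-a}$, consists of one $i$-task for each $i=a+1,\dots,j$. With $E=T+2^{j-a}$, these tasks have the consecutive windows
$$(E-2^{j-i+1},\;E-2^{j-i}].$$
The last window has length $1$, so its output has lag $0$ and the job finishes.

Define the following quantities, leaving the rank $j$ implicit:
$$a_c=8c^2,\qquad A_c=2^{j-a_c},\qquad P_c=2^{c+2}A_c.$$

**Small jobs** have $j\le a_C$ and use only their class-$0$ server. They run the $0$-task in $(0,2^j]$ and then sprint from stage $0$.

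**Large jobs** have $j>a_C$. They have one *session* in each class.

- In class $0$, the session is $(0,2A_0]$. The $0$-task runs in $(0,A_0]$, and its output is also written to $V_{a_1}$.
- In class $0<c<C$, the session is $(T,T+2A_c]$, with $T$ specified below. For each $a_c<i\le a_{c+1}$, the session is partitioned into windows of length $2^{j-i}$, and each of them holds an $i$-task.
- In class $C$, the session is a sprint from stage $a_C$.

For $c<C$, at the midpoint of its class-$c$ session the job joins a queue at its class-$(c+1)$ server. Each server has a separate queue for each rank. The *age* of a queued job is the number of elapsed ticks in the second half of that class-$c$ session.

A server of class $c\ge1$ selects from its rank-$j$ queue, if it is nonempty, at the end of every tick $T$ that is an odd multiple of $P_c/2$. It removes a job maximizing $\lfloor\text{age}/A_c\rfloor$, and starts that job's class-$c$ session at $T$. Sessions of equal rank at one server are disjoint. Moreover, $[T,T+2A_c]$ contains no multiple of $P_c$.

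When a subtree is replaced, its servers stop ticking. Its jobs may remain at servers higher up. They are treated like any other jobs, but their results are discarded.

### 4.2 Jobs finish on time

We need a form of the cup game of Dietz and Sleator [DS]. The exponential potential is as in [BFK].

**Lemma 8.** Items join an initially empty queue with age $0$. In each round the ages increase by at most $P$ in total. Then, if the queue is nonempty, an item whose age is within $P/2$ of the maximum is removed. During the first $R$ rounds, no age exceeds $P(1+\log R)$.

*Proof.* Let $\Phi=\sum(2^{\text{age}/P}-1)$, summed over the queue. Suppose the maximum age just before a removal is $yP$. During that round, $\Phi$ grew by at most $2^y\ln2\le2^{y-1/2}$. The removal lowers it by at least $2^{y-1/2}-1$. So $\Phi\le r$ after $r$ rounds, and every age is then at most $P\log(r+1)$. The next round adds at most $P$. ∎

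**Lemma 9.** Every job in a class-$c$ queue has age less than $A_{c-1}$, and (4) holds.

*Proof.* We use induction on the updates. By (4) for the previous update, every leader of rank $j'$ has now been hit at most $2^{j'+2}$ times.

Consider a rank-$j$ queue of class $c\ge1$, and let its rounds end at its selection ticks. By (S1), an update ticks at most one class-$(c-1)$ server whose block contains $j$. That server has at most one rank-$j$ session in progress. Together with (S2), this shows that the ages in our queue grow by at most $1$ in total per tick of its server, and not otherwise. Hence Lemma 8 applies with $P=P_c$.

The host has rank at most $j+2^c-1$, so the number of rounds begun is at most
$$1+2^{j+2^c+1}/P_c\le2^{2^c+a_c-1}.$$
Every age is therefore at most
$$P_c(2^c+a_c)=2^{c+2}(2^c+8c^2)A_c<2^{16c-8}A_c=A_{c-1}.$$

Thus no session of a large job ends before the next one begins. By (S2), every hit on the leader ticks all of the job's servers. So the leader is hit at most $\sum_c2A_c<3\cdot2^j$ times. A small job finishes in fewer than $2\cdot2^j$ hits. ∎

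**Lemma 10.** Every sprint starts with a nonempty input register, and (2) holds.

*Proof.* We show by induction on $c\ge1$ that while a job is in a class-$c$ queue, $V_{a_c}$ is nonempty and has lag at most $512A_c$. For $c=1$, Lemma 9 bounds the lag by $2A_0=512A_1$.

Assume the claim for $c$. Throughout the class-$c$ session, $V_{a_c}$ has lag at most $514A_c$. This gives (2) for $i=a_c+1$.

Suppose $c<C$ and $a_c<i\le a_{c+1}$. By induction on $i$, register $V_i$ is nonempty by the end of tick $T+A_c-2^{j-i}$. Once written, it is rewritten every $2^{j-i}$ ticks. Its lag is therefore at most $2^{j-i+1}$ for the rest of the session. This gives (2) for the other tasks of the session. By Lemma 9, it also gives the claim for $c+1$.

In a sprint, each task after the first reads the output of the preceding window, so (2) holds for it. The first sprint task of a small job reads $V_0$ with lag $2^j+1$, which also satisfies (2). ∎

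### 4.3 Every task receives its budget

A server of *speed* $s$ spends up to $s$ operations per tick on its pending tasks, shortest window first.

**Lemma 11.** Suppose that, for every dyadic interval $I$, the tasks with windows contained in $I$ have total budget at most $s|I|$. Then speed $s$ completes every task within its window.

*Proof.* Consider a first task to miss its deadline, and let $I$ be its window. Throughout $I$ the server works at full speed, on tasks whose windows contain the current tick and are no longer than $I$. These windows are dyadic, so they lie in $I$. The server has thus spent $s|I|$ operations on these tasks without completing them, a contradiction. ∎

By (3), an $i$-task has budget $Kuw_i$ per tick of its window. We now bound the speed needed in each class.

**Class $0$.** A large job needs speed $O(u)$, and a small job needs $O(uj^2)$. Along one path these sum to $O(uL+ua_C^3)=O(uL)$, since $a_C=8\log^2L$.

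**Class $0<c<C$.** Per tick, a session has budget at most $Kua_{c+1}^3$. Fix a dyadic interval $I$. The server handles at most $2^c$ ranks, which fall into three groups.

- If $P_c\le|I|$, the sessions of that rank cover at most $2^{-c-1}|I|$ ticks of $I$. All such ranks together contribute at most $|I|/2$ ticks.
- If $|I|<A_{c+1}$, no window of that rank fits in $I$.
- Otherwise $2^{j-a_{c+1}}\le|I|<P_c\le2^j$. There are at most $a_{c+1}$ such ranks, and each contributes at most $|I|$ ticks.

So speed $O(ua_{c+1}^4)=O(uc^8)$ suffices. By (S1), the work of all these classes in one update is
$$\sum_{0<c<C}\frac L{2^c}\,O(uc^8)=O(uL).$$

**Class $C$.** We show that the windows contained in a dyadic interval $I$ have total length at most $5|I|$. Again there are three groups of ranks.

- Ranks with $P_C\le|I|$ contribute at most $L\cdot2^{-C-2}|I|\le|I|$ in total.
- A rank with $A_C\le|I|<P_C$ has at most one sprint meeting $I$, which contributes at most $A_C$. These values are distinct powers of two, so they sum to at most $2|I|$.
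- Suppose $A_C>|I|$, and a sprint of this rank has a window in $I$. Its value $E=T+A_C$ is a multiple of $|I|$, and that window ends at most $|I|$ ticks before $E$. Hence $E\in\{\max I,\ \max I+|I|\}$. But $E$ is an *odd* multiple of $A_C=2^{j-a_C}$, so $E$ determines both the rank and the sprint. At most two such sprints contribute, each at most $|I|$.

Since $w_i\le L$, speed $5KuL$ suffices. Only one class-$C$ server ticks in an update.

### 4.4 Bookkeeping

Ranks, jobs and servers are attached to a separate mutable skeleton with parent pointers. It contains the live nodes that have been hit since their installation, and it grows as they are hit. By Lemma 5 and (S1), it takes $O(\bar h\log n+L)$ time to walk and copy the path, log the update, and create or visit its servers. Each server points to the enclosing server of the next class. Reading and writing a task's input and output only moves pointers.

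A class-$0$ server needs $O(1)$ bookkeeping per tick. Consider a class $0<c<C$. Its events are selections, window boundaries, and the insertions and key changes it makes in class-$(c+1)$ queues. For rank $j$, they occur only at clock values $t\in[T,T+2A_c]$ divisible by $A_{c+1}$. Such a $t$ is not divisible by $P_c$, and hence not by $2^j$. If $2^\nu$ is the largest power of two dividing $t$, then
$$\nu<j\le\nu+a_{c+1}.$$
So only $O(c^2)$ ranks need attention at a tick, each with $O(c^2)$ events.

We keep ranks, pending tasks and queue keys in balanced search trees, with a doubly linked list of jobs for each queue key. By Lemma 9, a queue has $2^{O(c)}$ distinct keys. All these search trees thus have size $2^{O(c)}$, and each event costs $O(c)$. The total is within the $O(uc^8)$ allowance.

The class-$C$ server can scan all ranks and bucket-sort its pending tasks in $O(L)$ time. It makes at most one selection per tick.

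Finally, at most one large job finishes in an update, because $E$ determines the sprint. All other replacements lie on the update's path, and only the topmost is needed. Each of these two replacements takes $O(\bar h\log n)$ time: check that the node is still attached to the root, copy its path, and cut off its skeleton subtree.

The total time per update is $O(d\log n+uL)$. This proves Theorem 4, and with it Theorem 1. ∎

## 5. The standard gains: proof of Theorem 3

Let $g$ be the Gini impurity, the variance or the entropy of the labels. If a split $\sigma$ divides $S$ into $S'$ and $S''$, its gain is defined by
$$|S|G(S,\sigma)=|S|g(S)-|S'|g(S')-|S''|g(S'').\tag{5}$$
Gains on the empty set are $0$.

### Continuity

The gain depends only on the joint law of $(Y,Z)$, where $(X,Y)$ is a uniform example and $Z=\sigma(X)$.

**Lemma 12.** Changing this law by $\tau$ in total variation changes the Gini and variance gains by $O(\tau)$. It changes the information gain by at most $2\tau+2H(\tau)$.

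*Proof.* The variance gain is the difference between the least mean squared errors in predicting $Y$ without and with $Z$. Predictions may be restricted to $[-1,1]$, so the loss is bounded and each minimum changes by $O(\tau)$. For the Gini gain, encode $Y$ as a unit vector and predict within the probability simplex.

The information gain is $H(Z)-H(Z\mid Y)$, and we use the mixture argument of [AF]. Write the two laws as $(1-\tau)Q+\tau R$ and $(1-\tau)Q+\tau R'$. Conditioning on the mixture component lowers entropy by at most $H(\tau)$, and $Z$ is binary. So under either law,
$$0\le H(Z\mid Y)-(1-\tau)H_Q(Z\mid Y)\le\tau+H(\tau).$$
The same argument applies to $H(Z)$. ∎

Choose $\epsilon\le1/2$ so that total variation at most $\epsilon$ changes the gain by at most $\mu/10$. We can take $\epsilon=\Theta(\mu)$ for the Gini and variance gains, and $\epsilon=\Theta(\mu/\log(2/\mu))$ for the information gain. A cell and its witness have empirical laws within total variation $\epsilon$, because their common mass is at least $|W\cap S_v|/\max(|W|,|S_v|)\ge1-\epsilon$.

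### Admissible decisions and average depth

Declare "leaf" admissible for $W$ if $G^*(W)\le0.6\alpha$. Declare a split $\sigma$ admissible if
$$G(W,\sigma)\ge\max\big(\alpha/2,\;G^*(W)-\mu/10\big).$$
In an $\epsilon$-approximate tree, each leaf then has $G^*(S_v)\le0.7\alpha$. Each internal node has gain at least $\max(0.4\alpha,\;G^*(S_v)-0.3\mu)$.

To obtain exact predictions, each leaf also stores statistics of its current labels. For regression these are the sum and the count. For classification they are a persistent balanced tree of label counts, augmented with the maximum count. This adds $O(\log k)$ time per example built or update processed, which we include in $\kappa$. The maintained tree is now $(\alpha,\beta)$-feasible.

Summing (5) over the internal nodes telescopes, and gives
$$0.4\alpha\sum_{v\text{ internal}}|S_v|\le|S|\,g(S).$$
So we may take $\bar h=O(1/\alpha)$ for the Gini and variance gains, and $\bar h=O((\log k)/\alpha)$ for the information gain.

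### A builder that does not sort the features

Suppose we are given $m$ examples. For classification, first rename the labels as consecutive integers in time $O(m\log k)$.

For each feature, keep the current cell as an ordered list of *buckets* that cover disjoint intervals of values. Initially there is one bucket. A bucket is *pure* if all its values are equal. At a node $v$, do the following.

1. While some impure bucket has more than $\epsilon|S_v|$ examples, divide it into the values below, equal to and above its median. Each division takes linear time [B+].
2. For each feature, evaluate the threshold split at the minimum of each bucket, and the equality split at the value of each pure bucket.
3. If the best candidate has gain less than $\alpha/2$, make a leaf. Otherwise use it, distribute the buckets to the two children, drop empty buckets, and recurse.

Every threshold split differs from a candidate or from the trivial split on at most $\epsilon|S_v|$ examples. An equality split that is not a candidate isolates at most $\epsilon|S_v|$ examples. The best candidate is therefore within $\mu/10$ of optimal, so every decision is admissible.

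Steps 2 and 3 take $O(d|S_v|)$ time. Indeed, moving one example across a split updates the gain in $O(1)$ time. For this we keep on each side the label counts $n_y$ together with $\sum n_y^2$ or $\sum n_y\log n_y$, or, for the variance, the count and sum of the labels.

For step 1, consider an example that ends in leaf $z$. Each division leaves it in a pure bucket or in a bucket of at most half the size. So for each feature it takes part in at most $1+\log(m/(\epsilon|S_z|))$ divisions. By (1), these numbers sum to at most $m(1+\log(1/\epsilon)+\bar h)$. Hence
$$\kappa=O\big(d(\bar h+\log(1/\epsilon))+\log k\big),$$
without the last term for regression. Substituting into Theorem 4 gives the table.

### Fixed finite domains

Here we use a different builder. Keep a count for each triple (feature, value, label), and a doubly linked list of examples for each pair (feature, value). The best split is found in time $O(d)$. Move its smaller side into new lists and counts, at cost $O(d)$ per example, and let the larger side keep the old ones. Each example moves at most $\log m$ times, so $\kappa=O(d\log n)$. Theorem 4 gives $O(d\log^2n/\mu)$. ∎

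## 6. The lower bound: proof of Theorem 2

### The instance

Let $n$ be large. Examples are positive integers, all with the same label. The inserted examples $x_1,\dots,x_n$ are independent and uniform in $\{1,\dots,n^4\}$.

For a multiset $W$, let $W^\circ$ be its underlying set. If $|W|<\sqrt n$ or $|W^\circ|<0.9|W|$, then $\rho(W)$ is a leaf. Otherwise choose a uniformly random subset $A(W)\subseteq W^\circ$ of size $\lceil\gamma|W|\rceil$, independently for each $W$. The split $\rho(W)$ has *light side* $A(W)\cup\{\tau(W)\}$, and everything else is its *heavy side*.

Here $\tau(W)$ is a fixed injective code of $W$ that exceeds $n^4$ and all elements of $W$. Its only purpose is to make different multisets produce different splits. Thus each internal node $v$ of an approximate tree held by the algorithm has a unique witness $W_v$, which the algorithm has already queried. The rule is $\gamma$-balanced.

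Stop the algorithm before its total query size exceeds $n^2$. If this happens, the claimed bound already holds.

When the $x_t$ are distinct, every $\epsilon$-approximate tree has the following properties.

- For each internal node, $|W_v^\circ\triangle S_v|\le|W_v\triangle S_v|\le2\epsilon\min(|W_v|,|S_v|)$.
- Each internal node sends a fraction between $\gamma/2$ and $2\gamma$ of its cell to the light side. So the height is at most some $h_0=O(\log n/\gamma)$.
- Each leaf holds at most $2\sqrt n$ examples, since its witness has few repetitions and must therefore have size less than $\sqrt n$.

### Two likely events

**(E1)** Each $x_t$ differs from all earlier examples and from all elements of earlier queries.

This fails with probability at most $n(n+n^2)/n^4=o(1)$.

At the first query of a multiset $W$ that $\rho$ splits, call a set *known* if it is one of the following:

- the underlying set of $W$ or of an earlier query;
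- the intersection of a prefix of the insertions so far with at most $h_0$ sides of splits returned earlier.

There are $\exp(O(\log^2n/\gamma))$ known sets, all determined before $A(W)$ is drawn.

**(E2)** For every such query, each $X\in\{A(W),\,W^\circ\setminus A(W)\}$ and each known set $Z$ satisfy $|X\triangle(Z\cap W^\circ)|>\gamma|W|/10$.

To bound the failure probability, put $a=|A(W)|\ge n^{0.4}$. A violation for a given side and a given $Z$ means that $A(W)$ is within distance $a/10$ of a fixed set $Y\subseteq W^\circ$. Then $|Y|\le1.1a$ and $|A(W)\cap Y|\ge0.9a$, whereas the expected size of this intersection is at most $a/2$. By Hoeffding's inequality for sampling without replacement [H], this has probability at most $e^{-2(0.4)^2a}$. Since $\log^2n/\gamma\le n^{0.1}\log^2n$, a union bound shows that (E2) holds with probability $1-o(1)$.

Assume from now on that (E1) and (E2) hold, that the algorithm is not stopped, and that all its trees are $\epsilon$-approximate.

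### A query can be used in only one place

The *address* of a node is the sequence of pairs (witness, side taken) at its proper ancestors.

**Lemma 13.** Two internal nodes with the same witness have the same address, even if they occur at different times.

*Proof.* Let $v$ be an internal node with parent $p$, and let $X$ be the part of $W_p^\circ$ on the side of $v$. Let $v'$ be any internal node with $W_{v'}=W_v$. We have $|X\triangle S_v|\le2\epsilon|W_p|$ and $|W_v|\le2|W_p|$. By the triangle inequality,
$$|X\triangle W_v^\circ|,\ |X\triangle S_{v'}|\ \le\ 10\epsilon|W_p|\ \le\ \gamma|W_p|/10.\tag{6}$$
These bounds persist if $W_v^\circ$ and $S_{v'}$ are intersected with $W_p^\circ$.

By (E2), $W_v^\circ$ was not known when $W_p$ was first queried. Thus the witnesses along any path are first queried in strictly top-down order.

Now suppose that $v'$ is a root, or that its parent's witness was first queried before $W_p$. Then all splits above $v'$ were returned before $W_p$ was queried. By (E1), examples inserted after that query are not in $W_p$. So $S_{v'}\cap W_p^\circ=Z\cap W_p^\circ$ for a set $Z$ known at that query, and (6) contradicts (E2).

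By symmetry, two internal nodes with the same witness are either both roots, or have parents with the same witness. In the latter case they lie on the same side, because their cells are close to a common witness and so intersect. Induction up the two paths finishes the proof. ∎

### Counting

The *spine* of a tree is the path that always takes the heavy side. Let $s$ be a power of $8$ in $[n^{3/4},n/8]$, and let $n/2\le t\le n$. In the tree after $t$ insertions, consider the spine nodes whose cells have size in $(s,4s]$. Let $\mathcal W(s,t)$ be the set of witnesses of the internal nodes in their light subtrees.

Each step down the spine retains at least a fraction $0.8$ of the cell. So these light subtrees hold at least $2s$ examples in total. Each of them holds $N\ge\gamma s/2\ge n^{0.65}/2$ examples, in leaves of size at most $2\sqrt n$. By (1), the cell sizes of its internal nodes sum to at least
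$$\frac{N\log\big(N/(2\sqrt n)\big)}{H(2\gamma)}=\Omega\!\left(\frac{N\log n}{H(\gamma)}\right).$$
By Lemma 13, distinct internal nodes of one tree have distinct witnesses. Therefore
$$\sum_{W\in\mathcal W(s,t)}|W|=\Omega\!\left(\frac{s\log n}{H(\gamma)}\right).\tag{7}$$

For each $s$, choose $\Omega(n/(\epsilon s))$ times $t\in[n/2,n]$, spaced $\lceil9\epsilon s\rceil$ apart. We claim that the resulting sets $\mathcal W(s,t)$ are pairwise disjoint.

Suppose a witness lies in both $\mathcal W(s,t)$ and $\mathcal W(s',t')$. By Lemma 13, the spine nodes $p$ and $p'$ at which the two paths first turn light have the same address and the same witness. Their cell sizes then differ by a factor less than $2$, which forces $s=s'$.

If $t<t'$, then by (E1) the examples $x_{t+1},\dots,x_{t'}$ take the heavy side of every split returned by time $t$. They all lie in $S_{p'}\setminus W_{p'}$. This gives $|S_{p'}\triangle W_{p'}|\ge9\epsilon s$, whereas this distance is at most $2\epsilon|S_{p'}|\le8\epsilon s$. The case $t'<t$ is symmetric, so the claim holds.

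Summing (7) over the chosen times and the $\Omega(\log n)$ values of $s$ gives total query size $\Omega(n\log^2n/(\epsilon H(\gamma)))$. ∎

Theorem 2 concerns black-box rules. Whether the bounds of Theorem 3 are optimal for the standard gains remains open.
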